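\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb P}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\id}{id}

\title{Variation of stable birational types via initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schreieder proved that, over an uncountable algebraically closed field of any characteristic, a very general hypersurface is never stably birational to a fixed smooth projective variety without a decomposition of the diagonal. We give a short proof. It consists of rescaling the coordinates in one explicit equation and specializing one cycle on a smooth scheme. We also reprove Schreieder's criterion for strictly semi-stable families, without a moving lemma and without resolving singularities after base change.
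\end{abstract}

\maketitle

\section{Introduction}

The specialization method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16} has shown that many Fano hypersurfaces have no decomposition of the diagonal and hence are stably irrational. See \cite{Sch19a} for a logarithmic degree bound, and the recent preprints \cite{Hot26,BBPZ26,LX26} for degrees $d\geq 4$. Shinder \cite{Sh19} asked whether such hypersurfaces are stably birational to one another, and showed in characteristic zero that very general ones are not. In this paper we give a short proof of the following theorem, which holds in every characteristic.

\begin{theorem}[{Schreieder \cite[Theorem 1.1]{Sch19b}}]\label{thm:main}
Let $k$ be an uncountable algebraically closed field, and let $Y$ be a smooth projective $k$-variety without a decomposition of the diagonal. For any $d,n\geq 1$, a hypersurface $X\subset\CP^{n+1}_k$ of degree $d$ that is very general with respect to $Y$ is not stably birational to $Y$.
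\end{theorem}

There is no restriction on the dimension of $Y$. The genericity we need is explicit: it is enough that the coefficients of $X$ be algebraically independent over a countable field of definition of $Y$, see Theorem \ref{thm:precise}. As in \cite{Sch19b}, one obtains the following.

\begin{corollary}\label{cor:two}
Let $k$ be as above. If a very general hypersurface of degree $d$ in $\CP^{n+1}_k$ has no decomposition of the diagonal, then a very general pair of such hypersurfaces is not stably birational.
\end{corollary}

The only earlier proof of Theorem \ref{thm:main} in arbitrary characteristic that we know of is the one in \cite{Sch19b}. It degenerates $X$ to a hyperplane arrangement, resolves the total space following \cite{Sh19}, and resolves again after a base change following \cite{Har01}. It then combines the moving lemma of \cite{GLL13} with an intersection theory on the singular special fibre. Our proof needs none of these steps, because it uses no proper model of $X$.

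The idea is as follows. We put weights $t^{q(\alpha)}$ on the monomials of degree $d$, where $q$ is a quadratic form. A stable birational equivalence gives a point of the resulting hypersurface with values in the function field of $Y$. We rescale the coordinates so that they are units at this point, and reduce the equation modulo the uniformizer. By the choice of $q$, the reduced equation expresses one coordinate in terms of the others. So the point specializes into an open subset of affine space, in a smooth family, and this decomposes the diagonal of $Y$.

The closest antecedent is the work of Nicaise and Ottem \cite[Section 4]{NO22}. They use regular unimodular triangulations of the Newton polytope to prove a stronger result in characteristic zero, and the idea of using such a degeneration for this problem is theirs. Their proof goes through the motivic volume of \cite{NS19}, and hence through weak factorization. Our weights induce the classical alcove triangulation of a dilated simplex, see \cite{HPPS21}, and the rounding argument in Lemma \ref{lem:weights} is a standard one in discrete convexity. The rescaling is the usual initial degeneration of tropical geometry, used here like a chart of a weak N\'eron model. Correspondences are specialized for this problem in Voisin's appendix to \cite{Sh19} and in \cite{Sch19b}, and Chow groups are specialized in non-proper families in \cite{LS24}. Our contribution is the observation that a single initial degeneration, selected by the birational map itself, suffices.

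In \cite{Sch19b}, Theorem \ref{thm:main} and further applications are deduced from a general criterion.

\begin{theorem}[{Schreieder \cite[Theorem 4.1]{Sch19b}}]\label{thm:ss}
Let $R$ be a discrete valuation ring with algebraically closed residue field. Let $\mathcal X$ and $\mathcal Y$ be projective $R$-schemes with geometrically connected fibres, where $\mathcal X$ is strictly semi-stable and $\mathcal Y$ is smooth. Suppose that the special fibre $X_0$ is universally $\CH_0$-trivial and that the geometric generic fibres are stably birational. Then the special fibre $Y_0$ has a decomposition of the diagonal.
\end{theorem}

The proof of Theorem \ref{thm:main} is contained in Sections \ref{sec:tools}--\ref{sec:hyp} and does not use this criterion. In Section \ref{sec:ss} we show that following a single point also gives a direct proof of Theorem \ref{thm:ss}.

\section{Notations}\label{sec:not}

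Schemes are separated, varieties are integral, and $\T^N=\mathbb G_m^N$ is the split torus. If $\mathcal U$ is a scheme over a discrete valuation ring, then $U_\eta$, $U_{\overline\eta}$ and $U_0$ are its generic, geometric generic and special fibres.

A smooth projective $k$-variety $Y$ has a \emph{decomposition of the diagonal} if there are a zero-cycle $z$ on $Y$ and a dense open subset $V\subset Y$ such that $[\Delta_Y]=[V\times z]$ on $V\times Y$. Equivalently, the class $\delta_Y\in\CH_0(Y_{k(Y)})$ of the generic point comes from $\CH_0(Y)$.

For a morphism $f\colon V\to U$ of smooth schemes and a class $\gamma$ on $U\times Y$, we abbreviate $(f\times\id_Y)^*\gamma$ to $f^*\gamma$. We use two standard facts about Chow groups.
\begin{itemize}
\item[(H)] If $U$ is an open subset of an affine space, then every class in $\CH^*(U\times Y)$ is pulled back from $Y$ \cite[Propositions 1.8 and 1.9]{Ful98}.
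\item[(S)] For a smooth scheme $\mathcal U$ over a discrete valuation ring, extending a cycle to $\mathcal U$ and intersecting with $U_0$ defines a homomorphism $\spe\colon\CH^*(U_\eta)\to\CH^*(U_0)$. It commutes with pullback along morphisms of smooth schemes, since these factor into a regular embedding and a flat projection \cite[\S 20.3]{Ful98}. No properness is required.
\end{itemize}

A \emph{retraction} of $U$ onto a variety $Y$ is a pair of rational maps $s\colon Y\dashrightarrow U$ and $g\colon U\dashrightarrow Y$ such that $g$ is defined at the image of the generic point of $Y$ and $g\circ s=\id_Y$. If varieties $U$ and $Y$ over an algebraically closed field are stably birational, then $U\times\T^c$ retracts onto $Y$ for some $c\geq0$. Indeed, given a birational map $Y\times\CP^b\dashrightarrow U\times\T^c$, let $s$ be its restriction to $Y\times\{p\}$ for a general point $p$, and let $g$ be its inverse followed by the projection to $Y$.

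\section{Retractions and weights}\label{sec:tools}

\subsection{Specializing a retraction}

\begin{lemma}\label{lem:sp}
Let $\mathcal U$ and $\mathcal Y$ be smooth schemes of finite type over a discrete valuation ring, with $\mathcal Y$ projective and with geometrically connected fibres. Let $(s,g)$ be a retraction of $U_\eta$ onto $Y_\eta$. Assume that
\begin{enumerate}
\item the rational map $s\colon\mathcal Y\dashrightarrow\mathcal U$ is defined at the generic point of $Y_0$;
\item $U_0$ is isomorphic to an open subset of an affine space.
\end{enumerate}
Then $Y_0$ has a decomposition of the diagonal.
\end{lemma}

\begin{proof}
By (1), $s$ is a morphism on an open subset $\mathcal V\subset\mathcal Y$ with $V_0\neq\emptyset$. The closure of a proper closed subset of $Y_\eta$ does not contain the generic point of $Y_0$. So we may shrink $\mathcal V$ until $g$ is defined on $s(V_\eta)$. Let $\gamma$ be the class of the closure of the graph of $g$ in $U_\eta\times Y_\eta$. As $g\circ s=\id$, we have $s_\eta^*\gamma=[\Delta_{Y_\eta}]$ on $V_\eta\times Y_\eta$. By (S),
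\[
s_0^*\spe(\gamma)=[\Delta_{Y_0}]\quad\text{on }V_0\times Y_0 .
\]
By (2) and (H), $\spe(\gamma)=[U_0\times z]$ for a zero-cycle $z$ on $Y_0$. Hence the left-hand side is $[V_0\times z]$.
\end{proof}

\subsection{Weights on the monomials of degree $d$}

Put $N=n+1$. Let $y_1,\dots,y_{N+1}$ be homogeneous coordinates on $\CP^N$, and use $x_i=y_i/y_{i+1}$ as coordinates on the torus $\T^N\subset\CP^N$. The monomials of degree $d$, divided by $y_{N+1}^d$, are exactly the $x^\alpha$ with $\alpha$ in
\[
M=\{\alpha\in\Z^N\mid 0\leq\alpha_1\leq\dots\leq\alpha_N\leq d\};
\]
here $\alpha_i$ is the total degree of the monomial in $y_1,\dots,y_i$. We give every vector $\alpha\in\Z^N$ the extra coordinate $\alpha_0=0$, and consider the quadratic form
\[
q(\alpha)=\sum_{0\leq i<j\leq N}(\alpha_j-\alpha_i)^2 .
\]

\begin{lemma}\label{lem:weights}
Let $\lambda\colon\Z^N\to\Q$ be linear, and let $S\subset M$ be the set on which $(q+\lambda)|_M$ is minimal. If $|S|\geq2$, then there are $\alpha\in S$ and an index $i$ such that $\beta_i=\alpha_i-1$ for all $\beta\in S\setminus\{\alpha\}$.
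\end{lemma}

\begin{proof}
Let $\alpha,\beta\in S$. Rounding the coordinates of $(\alpha+\beta)/2$ up and down gives two points $\alpha^+,\alpha^-\in M$ with sum $\alpha+\beta$. By minimality, $q(\alpha^+)+q(\alpha^-)\geq q(\alpha)+q(\beta)$. By the parallelogram law, this says that
\[
q(\epsilon)\geq q(\nu),\qquad\text{where }\epsilon=\alpha^+-\alpha^-\text{ and }\nu=\alpha-\beta .
\]
Now $\epsilon\in\{0,1\}^N$ and $\epsilon\equiv\nu\bmod 2$, so $|\epsilon_j-\epsilon_i|\leq|\nu_j-\nu_i|$ for all $0\leq i<j\leq N$. These inequalities must therefore be equalities, and $|\nu_j-\nu_i|\leq1$. As $\nu_0=0$, either $\nu$ or $-\nu$ lies in $\{0,1\}^N$.

Thus $S$ is totally ordered coordinatewise, and two of its elements differ by at most one in each coordinate. Take for $\alpha$ the largest element, and for $i$ a coordinate in which it exceeds the second largest.
\end{proof}

\section{The diagonal obstructs retractions}

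The following theorem is the key step. It makes no genericity assumption on the coefficients.

\begin{theorem}\label{thm:key}
Let $R$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. Let $Z\subset\T^N_K$ be defined by
\[
F=\sum_{\alpha\in M}a_\alpha t^{q(\alpha)}x^\alpha,\qquad a_\alpha\in R^* .
\]
Let $\mathcal Y$ be a smooth projective $R$-scheme with geometrically connected fibres. If $Z_{\overline K}\times\T^c$ retracts onto $Y_{\overline\eta}$ for some $c\geq 0$, then $Y_0$ has a decomposition of the diagonal.
\end{theorem}

\begin{proof}
The retraction $(s,g)$ is defined over a finite extension $K'$ of $K$. Let $R'$ be the localization at a maximal ideal of the integral closure of $R$ in $K'$. By the Krull--Akizuki theorem, it is a discrete valuation ring with residue field $k$. Let $\pi$ be a uniformizer, and let $e$ be the valuation of $t$. The local ring $A$ of $\mathcal Y_{R'}$ at the generic point of $Y_0$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k(Y_0)$.

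View $Z\times\T^c$ as the hypersurface $\{F=0\}$ in $\T^{N+c}$, and write
\[
s^*x_j=\pi^{w_j}u_j\qquad\text{with }w_j\in\Z,\ u_j\in A^*\qquad(1\leq j\leq N+c).
\]
Let $\mu$ be the minimum of $e\,q(\alpha)+\sum_{j\leq N}w_j\alpha_j$ on $M$, and let $S\subset M$ be the set where it is attained. The polynomial
\[
G(x)=\pi^{-\mu}F(\pi^{w_1}x_1,\dots,\pi^{w_N}x_N)
\]
has coefficients in $R'$ and vanishes at $u=(u_j)\in\T^{N+c}(A)$. Its reduction is $G_0=\sum_{\beta\in S}b_\beta x^\beta$ with all $b_\beta\in k^*$.

Since $G_0$ vanishes at the reduction of $u$, which is a point of the torus, it is not a monomial. So $|S|\geq2$. With $\alpha$ and $i$ as in Lemma \ref{lem:weights}, we get
\[
G_0=b_\alpha\,\frac{x^\alpha}{x_i}\,(x_i-P),
\]
where $P$ is a Laurent polynomial that does not involve $x_i$. Hence $\{G_0=0\}\subset\T^{N+c}_k$ is isomorphic to the open subset $\{P\neq0\}\subset\T^{N+c-1}_k$, and $\partial G_0/\partial x_i$ vanishes nowhere on it. Therefore
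\[
\mathcal U=\{G=0,\ \partial G/\partial x_i\neq0\}\subset\T^{N+c}_{R'}
\]
is a smooth $R'$-scheme, its special fibre is an open subset of an affine space, and $u\in\mathcal U(A)$. Rescaling the coordinates by the $\pi^{w_j}$ identifies $U_\eta$ with an open subset of $Z_{K'}\times\T^c$, and it identifies $s$ with $u$. Now apply Lemma \ref{lem:sp} over $R'$.
\end{proof}

\section{Applications to hypersurfaces}\label{sec:hyp}

We prove Theorem \ref{thm:main} in the following explicit form. The comparison of a very general fibre with a geometric generic fibre in its proof is standard, cf.\ \cite[Lemma 2.1]{Via13}.

\begin{theorem}\label{thm:precise}
Let $k$ and $Y$ be as in Theorem \ref{thm:main}, and let $k_0\subset k$ be a countable subfield over which $Y$ is defined. Let $X\subset\CP^{n+1}_k$ be a hypersurface of degree $d$ given by an equation whose coefficients $a_\alpha$, $\alpha\in M$, are algebraically independent over $k_0$. Then $X$ is not stably birational to $Y$.
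\end{theorem}

\begin{proof}
Put $R=k[t]_{(t)}$ and $K=k(t)$. The elements $a_\alpha t^{q(\alpha)}\in K$ are algebraically independent over $k_0$, as one sees by setting $t=1$. The algebraically closed fields $k$ and $\overline K$ have the same uncountable cardinality, which is also their transcendence degree over any countable subfield. So there is a field isomorphism
\[
\sigma\colon k\to\overline K\qquad\text{with}\qquad\sigma|_{k_0}=\id,\quad\sigma(a_\alpha)=a_\alpha t^{q(\alpha)} .
\]
Base change along $\sigma$ takes $Y$ to $Y\times_k\overline K$. It takes the dense open subset $X\cap\T^N$ of $X$ to $Z_{\overline K}$, with $Z$ as in Theorem \ref{thm:key}. If $X$ and $Y$ were stably birational, then some $Z_{\overline K}\times\T^c$ would retract onto $Y\times_k\overline K$. Theorem \ref{thm:key} for $\mathcal Y=Y\times_kR$ would then give a decomposition of the diagonal of $Y$.
\end{proof}

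\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k_0$ as above, and remove from $|\mathcal O_{\CP^{n+1}}(d)|$ the countably many proper closed subsets defined over $k_0$. Every remaining hypersurface has an equation as in Theorem \ref{thm:precise}: normalize one coefficient to be $1$, and multiply by an element of $k$ that is transcendental over the field generated by $k_0$ and the coefficients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
For a very general pair $(X,Y)$, the hypersurface $Y$ is smooth without a decomposition of the diagonal, and the coefficients of suitable equations are jointly algebraically independent over the prime field. Apply Theorem \ref{thm:precise}, with $k_0$ generated by the coefficients of $Y$.
\end{proof}

\section{Strictly semi-stable degenerations}\label{sec:ss}

We now prove Theorem \ref{thm:ss}. Let $t$ be a uniformizer of $R$, let $k$ be the residue field, and let $n=\dim X_0$. Recall that $X_0$ is \emph{universally $\CH_0$-trivial} if $\deg\colon\CH_0(X_{0,L})\to\Z$ is bijective for all field extensions $L/k$. \emph{Strict semi-stability} means that $\mathcal X$ is integral and flat, and that $X_0$ is a reduced simple normal crossing divisor with smooth components $X_i$. It gives the usual local description, cf.\ \cite[Proposition 1.3]{Har01}: a point lying on exactly the components $X_1,\dots,X_r$ has a neighbourhood $W$, disjoint from the other components, with an \'etale morphism
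\begin{equation}\label{eq:chart}
y\colon W\to T=\Spec R[y_1,\dots,y_{n+1}]/(y_1\cdots y_r-t)
\end{equation}
such that $X_j\cap W=\{y_j=0\}$ for $j\leq r$.

Replacing $\mathcal X$ by $\mathcal X\times\CP^c$ preserves the hypotheses. So we may assume that there is a retraction $(s,g)$ of $X_\eta$ onto $Y_\eta$ over a finite extension $K'$ of the fraction field. Choose $R'$, $\pi$ and $e$ as in the proof of Theorem \ref{thm:key}. After adjoining a root of $\pi$, we may assume that $e>n$.

Let $\gamma$ be the class of the closure of the graph of $g$. The scheme $\mathcal X_i^\circ=\mathcal X\setminus\bigcup_{j\neq i}X_j$ is smooth over $R$, with generic fibre $X_\eta$. Specialize $\gamma$ on $(\mathcal X_i^\circ\times_R\mathcal Y)_{R'}$, and extend the result in any way to a class $\gamma_i$ on $X_i\times Y_0$.

\begin{lemma}\label{lem:point}
Let $A\supset R'$ be a discrete valuation ring with uniformizer $\pi$ and residue field $L$. Let $x\in\mathcal X(A)$, with generic point $x_\eta$ and reduction $x_0$. Then, for every component $X_i$ containing $x_0$,
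\[
\spe(x_\eta^*\gamma)=x_0^*\gamma_i\in\CH_0(Y_{0,L}).
\]
\end{lemma}

\begin{proof}
We join $x$ to the open part of $X_i$ by a chain of two curves. Say $i=1$, and take a chart \eqref{eq:chart} at $x_0$. For $j\leq r$, write $y_j(x)=c_j\pi^{a_j}$ with $c_j\in A^*$. Then $a_j\geq1$ and $\sum a_j=e$. Hence the formulas
\[
y_1=c_1u^{a_1}v^e,\qquad y_j=c_ju^{a_j}\ \ (2\leq j\leq r),\qquad y_j=y_j(x)\ \ (j>r)
\]
define a morphism from $Q=\Spec A[u,v]/(uv-\pi)$ to $T$. It sends the section $(u,v)=(\pi,1)$ to $y(x)$, and it contracts the line $\{u=0\}\cong\A^1_L$ to $y(x_0)$.

Let $B=Q\times_TW$, which is \'etale over $Q$, and let $h\colon B\to\mathcal X$ be the projection. The regular scheme $B$ contains three regular divisors:
\begin{itemize}
\item the section $\tau=((\pi,1),x)$;
\item the line $D=\{u=0\}\times\{x_0\}\cong\A^1_L$, which contains the closed point $\tau_0$ of $\tau$ at $v=1$;
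\item the connected component $E$ of $\{v=0\}$ through the point $p\in D$ with $v=0$.
\end{itemize}
Here $E$ is a smooth curve over $L$, and $h$ maps it to $X_1$ with $h(p)=x_0$.

Extend $h_\eta^*\gamma$ to a class $\xi$ on $B\times_R\mathcal Y$. We restrict $\xi$ over these divisors and points by Gysin maps, which are functorial \cite[\S 6.5 and \S 20.1]{Ful98}, and claim that
\[
\spe(x_\eta^*\gamma)=\xi|_{\tau_0}=\xi|_p=x_0^*\gamma_1 .
\]
The first equality holds because $\xi|_\tau$ extends $x_\eta^*\gamma$. The second is (H) on $D$. For the third, note that $\{u\neq0\}\subset B$ is smooth over $A$ and maps to $\mathcal X_1^\circ$. Specialization commutes with the extension $R'\subset A$, since the uniformizer is unchanged. So by (S), the classes $\xi|_E$ and $(h|_E)^*\gamma_1$ agree over $E\cap\{u\neq0\}$. Their difference is thus supported over finitely many closed points of $E$. Such a class restricts to zero over $p$, because the normal bundle of $p$ in $E$ is trivial \cite[Proposition 2.6]{Ful98}.
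\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $L'/k$ be any field extension and $x_0\in X_0(L')$. There is a complete discrete valuation ring $A\supset R'$ with uniformizer $\pi$ and residue field $L'$ \cite[Theorem 29.1]{Mat86}. In a chart \eqref{eq:chart} at $x_0$, we have $r\leq n+1\leq e$. So $y(x_0)$ lifts to $T(A)$, with $y_1=t/\pi^{r-1}$ and $y_2=\dots=y_r=\pi$. By Hensel's lemma, $x_0$ lifts to $\mathcal X(A)$. Lemma \ref{lem:point} now shows that $x_0^*\gamma_i$ is the same for all components $X_i$ containing $x_0$.

Put $L=k(Y_0)$. The correspondence $\gamma_i$ defines a homomorphism $\CH_0(X_{i,L})\to\CH_0(Y_{0,L})$. It sends a closed point with residue field $L'$, viewed as an $L'$-point $x_0$, to the pushforward of $x_0^*\gamma_i$. So these homomorphisms agree on closed points common to several components. As every integral curve in $X_{0,L}$ lies in a component, they glue to a homomorphism
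\[
\phi\colon\CH_0(X_{0,L})\to\CH_0(Y_{0,L}),
\]
cf.\ \cite[Lemma 3.2]{Sch19b} for the corresponding step there.

Finally, let $A$ be the local ring of $\mathcal Y_{R'}$ at the generic point of $Y_0$. By properness, $s$ defines a point $x\in\mathcal X(A)$. Since $g\circ s=\id$, the class $x_\eta^*\gamma$ is that of the generic point of $Y_{K'}$, and it specializes to $\delta_{Y_0}$. Choose a $k$-point $z$ on some component $X_j$. Lemma \ref{lem:point} and the universal $\CH_0$-triviality of $X_0$ give
\[
\delta_{Y_0}=\phi[x_0]=\phi[z_L]=(z^*\gamma_j)_L .
\]
Thus $\delta_{Y_0}$ comes from $\CH_0(Y_0)$.
\end{proof}

\section{A question}

In characteristic zero, Theorem \ref{thm:main} holds for every stably irrational $Y$, by \cite[Corollary 4.2]{NO22}. Our argument sees only retractions and zero-cycles, and does not decide the following.

\begin{question}
In positive characteristic, can a fixed stably irrational variety be stably birational to a very general hypersurface of some degree and dimension?
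\end{question}

\end{document}
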